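\documentclass[10pt]{amsproc}
\usepackage{amssymb}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}

\newcommand{\U}{\mathcal{U}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ol}{\overline}

\begin{document}

\title[Centralizers of uniform commutators]{Restricted centralizers of uniform commutators in profinite groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An element $[x_1,\dots,x_k]$ of a profinite group $G$ is a uniform $k$-step commutator if the orders of $x_1,\dots,x_k$ have the same prime divisors. Detomi, Morigi and Shumyatsky proved that if each such element has finite or open centralizer, then $G$ is virtually nilpotent and $\gamma_k(G)$ is virtually abelian. We give a short proof of their theorem which is independent of the classification of finite simple groups. The proof shows more: either $\gamma_k(G)$ has open centralizer or $G$ is virtually abelian. In particular, $G$ has an open nilpotent subgroup of class at most $k$.
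\end{abstract}
\maketitle

\section{Introduction}

Following Shalev \cite{shalev}, one says that the elements of a subset of a profinite group have restricted centralizers if the centralizer of each of them is finite or open. Shalev proved that if all elements have restricted centralizers, then the group is virtually abelian, that is, it has an open abelian subgroup. The condition was later imposed on values of multilinear commutator words \cite{DMS20}, on $\pi$-elements \cite{AS22} and on powers \cite{AS26}.

For an element $x$ of a profinite group $G$, let $\pi(x)$ be the set of primes dividing the order of the procyclic group $\langle x\rangle$. A left-normed commutator $[x_1,\dots,x_k]$ is called a $\gamma_k$-value, and these values generate the term $\gamma_k(G)$ of the lower central series. A \emph{uniform $k$-step commutator} is an element that can be written as $[x_1,\dots,x_k]$ with $\pi(x_1)=\dots=\pi(x_k)$. The purpose of this paper is to give a short proof of the main theorem of Detomi, Morigi and Shumyatsky in \cite{DMS23}.

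\begin{theorem}\label{main}
Let $k\ge1$. If every uniform $k$-step commutator of a profinite group $G$ has finite or open centralizer, then $G$ is virtually nilpotent and $\gamma_k(G)$ is virtually abelian.
\end{theorem}

The original proof builds on the main theorem of \cite{DMS20}. It also uses a BFC-type theorem \cite{S-BFC}, bounds for the nonsoluble length \cite{KS}, Dade's theorem on Carter subgroups \cite{Dade} and the classification of finite simple groups. None of these is needed here. We obtain Theorem \ref{main} from a more precise statement.

\begin{theorem}\label{dichotomy}
Under the hypothesis of Theorem \ref{main}, either $C_G(\gamma_k(G))$ is open or $G$ is virtually abelian. In both cases $G$ has an open nilpotent subgroup of class at most $k$.
\end{theorem}

It was asked in \cite{DMS23} whether the class of an open nilpotent subgroup can be bounded in terms of $k$, and for $k=2$ the bound $3$ was deduced there from \cite{ES}. Theorem \ref{dichotomy} answers this question. The bound $k$ is sharp: in the unitriangular group $UT_{k+1}(\mathbb Z_p)$ all $\gamma_k$-values are central, and every open subgroup has class $k$.

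Most of the simplification comes from the case where all the centralizers in question are open. This case has a complete answer with an elementary proof.

\begin{theorem}\label{FC}
Every uniform $k$-step commutator of a profinite group $G$ has open centralizer if and only if $C_G(\gamma_k(G))$ is open.
\end{theorem}

Theorem \ref{FC} is proved in Section \ref{sec:FC}. Fitting's theorem takes us directly from uniform commutators to arbitrary $\gamma_k$-values, and an induction on $k$ based on the Baire category theorem does the rest. In Section \ref{sec:finite} we show that some open subgroup contains no uniform commutators with finite centralizer, unless the group is finite. Only that section needs substantial outside results. They are the Thompson--Higman theorem and a standard consequence of Zelmanov's theorem on Lie algebras, and the original proof depends on both of them as well.

Several devices are taken from \cite{DMS23}: the observations that Engel commutators are uniform and that all $\gamma_k$-values of a pronilpotent group are uniform, the use of the map $x\mapsto[x,a]$ when $a$ has finite centralizer, and the appeal to the theorems of Frobenius and Thompson--Higman. Other sources are indicated where they are used.

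\section{Preliminaries}

Subgroups of profinite groups are understood to be closed unless they are called abstract. We use profinite Sylow theory as presented in \cite{RZ}. Our conventions are $[x,y]=x^{-1}y^{-1}xy$ and $[x,{}_ny]=[x,y,\dots,y]$, with $y$ repeated $n$ times.

Fix $k\ge1$ and a profinite group $G$. We write $\U=\U(G)$ for the set of uniform $k$-step commutators, so that $\U=G$ when $k=1$. We write $\Delta$ for the set of $FC$-elements of $G$, that is, of elements with open centralizer. It is an abstract normal subgroup, and it is a directed union of closed normal subgroups:
\begin{equation}\label{union}
\Delta=\bigcup_T C_G(T),\qquad\text{where $T$ runs over the open normal subgroups of $G$.}
\end{equation}

\begin{lemma}\label{examples}
The set $\U$ contains all $\gamma_k$-values of pro-$p$ subgroups of $G$, and all elements $[x,{}_ky]$ with $x,y\in G$.
\end{lemma}
\begin{proof}
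Clearly $1\in\U$. In a nontrivial $\gamma_k$-value of a pro-$p$ subgroup every entry $x_i$ has $\pi(x_i)=\{p\}$. For $k\ge2$ we have $[x,{}_ky]=[(y^{-1})^{xy},{}_{k-1}y]$, and each entry on the right is conjugate to $y$ or $y^{-1}$.
\end{proof}

The next lemma is proved by a familiar use of the Frobenius theorem; compare \cite[Lemma 3.3]{S-Lie} and \cite[Section 4]{DMS23}.

\begin{lemma}\label{primary}
Let $M$ be a normal subgroup of $G$ which contains, for every prime $p$, all $p$-elements of $\U$. Then $\gamma_k(G)\le M$.
\end{lemma}
\begin{proof}
As $M$ is an intersection of open normal subgroups, we may assume that it is open. Let $Q/M$ be a $p$-subgroup of $G/M$ and $P$ a Sylow $p$-subgroup of $Q$. Then $Q=PM$, and $N_G(Q)=N_G(P)M$ by the Frattini argument. Lemma \ref{examples} shows that $\gamma_k(P)\le M$, and that $[x,{}_kg]\in P\cap\U\subseteq M$ for all $x\in P$ and $g\in N_G(P)$.

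Thus every element of $G/M$ normalizing $Q/M$ acts unipotently on the Frattini quotient of $Q/M$. If it is a $p'$-element, then it acts trivially on this quotient and hence on $Q/M$ \cite[Theorem 5.1.4]{Gor}. By the Frobenius theorem \cite[Theorem 7.4.5]{Gor}, $G/M$ has a normal $p$-complement. This holds for all $p$, so $G/M$ is nilpotent. We have seen that its Sylow subgroups have class less than $k$, and the lemma follows.
\end{proof}

We now state the two results mentioned in the introduction. The first is due to Thompson \cite{tho} and Higman \cite{hi}.

\begin{theorem}\label{TH}
A finite group with a fixed-point-free automorphism of prime order $q$ is nilpotent, of class bounded in terms of $q$.
\end{theorem}

The second is a Burnside-type theorem in which centralizers play no role. For $k=1$ it is Zelmanov's theorem that torsion pro-$p$ groups are locally finite. It is proved for all multilinear commutator words in \cite[Section 5]{DMS20}. For lower central words the deduction from the Lie-theoretic results is short, so we recall it.

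\begin{theorem}\label{Z}
If all $\gamma_k$-values of a pro-$p$ group have finite order, then any finitely many of them generate a finite subgroup.
\end{theorem}
\begin{proof}
Let $K$ be generated by $\gamma_k$-values $b_1,\dots,b_m$. Every commutator in the $b_i$ is again a $\gamma_k$-value, so it has finite order. By the Baire category theorem, for some $n$ the equation $[x_1,\dots,x_k]^{p^n}=1$ holds on a nonempty open subset of $K\times\dots\times K$. In other words, $K$ satisfies a coset identity.

Let $D_1\ge D_2\ge\cdots$ be the Zassenhaus series of $K$, and let $L$ be the subalgebra of the Lie algebra $\bigoplus D_j/D_{j+1}$ generated by the elements $b_iD_2$. The coset identity implies that $L$ satisfies a polynomial identity \cite[Theorem 1]{WZ}. Since the group commutators in the $b_i$ have finite order, Lazard's lemma \cite[Lemma 2.6]{S-Lie} shows that all commutators in the generators of $L$ are ad-nilpotent. Zelmanov's theorem \cite{Ze} states that a finitely generated Lie algebra with these two properties is nilpotent. If $L$ has class $c$, then each $K/D_j$ is the product of the cyclic subgroups generated by the images of the left-normed commutators of weight at most $c$ in the $b_i$ \cite[Proposition 2.11]{S-Lie}. So the orders of the groups $K/D_j$ are bounded, and $K$ is finite.
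\end{proof}

\section{On uniform commutators with open centralizers}\label{sec:FC}

This section is devoted to Theorem \ref{FC}. We first remove the uniformity condition.

\begin{lemma}\label{allvalues}
If $\U\subseteq\Delta$, then every $\gamma_k$-value of $G$ lies in $\Delta$.
\end{lemma}
\begin{proof}
A left-normed commutator of $k$ conjugates of one element is uniform. Hence in the abstract group $G/\Delta$ the normal closure of every element is nilpotent. Let $x_1,\dots,x_k\in G$. By Fitting's theorem, a product of finitely many nilpotent normal subgroups is nilpotent, so the images of the $x_i$ generate a nilpotent subgroup of $G/\Delta$. Thus for some $c$ all commutators $[x_{i_1},\dots,x_{i_c}]$ belong to $\Delta$. There are only finitely many of them, so by \eqref{union} they lie in a closed normal subgroup $D\subseteq\Delta$. The closed subgroup of $G/D$ generated by the images of the $x_i$ is then nilpotent, and so it is the Cartesian product of its Sylow subgroups.

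Put $\sigma=\pi(x_1)\cap\dots\cap\pi(x_k)$, and let $y_i\in\langle x_i\rangle$ be the $\sigma$-part of $x_i$. Then $\pi(y_i)=\sigma$ for all $i$, so $[y_1,\dots,y_k]\in\U\subseteq\Delta$. Moreover,
\[
[x_1,\dots,x_k]\equiv[y_1,\dots,y_k]\pmod D .
\]
Indeed, for $p\in\sigma$ the images of $x_i$ and $y_i$ have the same $p$-part. For $p\notin\sigma$ some $x_i$ has trivial $p$-part, so the images of both commutators have trivial $p$-part. Hence $[x_1,\dots,x_k]\in\Delta$.
\end{proof}

Countable coverings of word values have been studied extensively; see for example \cite{DMS15}. We need only ascending chains of normal subgroups, for which the argument is very short.

\begin{lemma}\label{chain}
Let $C_1\le C_2\le\cdots$ be normal subgroups of $G$ whose union contains all $\gamma_k$-values. Then $\gamma_k(G)\le C_n$ for some $n$.
\end{lemma}
\begin{proof}
If $G$ is the union of an ascending sequence of closed subgroups, normal or not, then one of them is open by the Baire category theorem. It has finite index, so a later term equals $G$. This settles the case $k=1$.

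Let $k\ge2$, and define normal subgroups $Z_1\le Z_2\le\cdots$ by $Z_n/C_n=Z(G/C_n)$. If $x$ is a $\gamma_{k-1}$-value, then the closed subgroups $\{g\in G\mid[x,g]\in C_n\}$ form an ascending sequence with union $G$. One of them equals $G$, which means that $x\in Z_n$ for some $n$. By induction on $k$, some $Z_n$ contains $\gamma_{k-1}(G)$, and then $\gamma_k(G)\le C_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{FC}]
One implication is clear, since $\U\subseteq\gamma_k(G)$. Suppose that $\U\subseteq\Delta$. By Lemma \ref{allvalues} all $\gamma_k$-values are $FC$-elements, and this property is inherited by quotients.

For an open normal subgroup $T$, let $E(T)/T$ be the centralizer of $\gamma_k(G/T)$ in $G/T$. The open subgroups $E(T)$ decrease with $T$, and their intersection is $C_G(\gamma_k(G))$. So it suffices to show that their indices are bounded. If they are not, choose open normal subgroups $T_1\ge T_2\ge\cdots$ with $[G:E(T_n)]\to\infty$. Factoring out $\bigcap T_n$ does not change these indices, so we may assume that $\bigcap T_n=1$. By compactness every open subgroup now contains some $T_n$, and therefore $\Delta=\bigcup_nC_G(T_n)$. Lemma \ref{chain} gives $\gamma_k(G)\le C_G(T_m)$ for some $m$. But then $T_m\le E(T_n)$ for all $n$, a contradiction.
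\end{proof}

\section{On uniform commutators with finite centralizers}\label{sec:finite}

Our goal here is the following result.

\begin{proposition}\label{away}
If every element of $\U$ has finite or open centralizer, then $G$ has an open normal subgroup $N$ such that $\U\cap N\subseteq\Delta$.
\end{proposition}

Put $\B=\U\setminus\Delta$. Throughout the section we suppose that $G$ is a counterexample. Thus the elements of $\B$ have finite centralizers, and \emph{every open normal subgroup meets $\B$}. In particular $G$ is infinite, and $C_G(T)$ is finite for every open normal subgroup $T$. By \eqref{union}, $\Delta$ is a union of finite normal subgroups of $G$. An element with finite centralizer has finite order, so all elements of $\U\subseteq\Delta\cup\B$ have finite order.

For each $a\in\B$ there is an open normal subgroup $N$ with $C_N(a)=1$. Given such a pair, consider the continuous map
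\[
\varphi\colon N\to N,\qquad \varphi(x)=[x,a].
\]
It is injective, because $[x,a]=[y,a]$ implies $yx^{-1}\in C_N(a)$. By Lemma \ref{examples}, the compact set $\varphi^k(N)$ is contained in $\U$.

\begin{lemma}\label{exists}
The set $\B$ contains an element of prime power order.
\end{lemma}
\begin{proof}
Suppose not. Then for every prime $p$ the $p$-elements of $\U$ lie in $\Delta$. By Lemma \ref{primary}, $\U$ is contained in the closure $\ol\Delta$ of $\Delta$.

Take any $a\in\B$, with $N$ and $\varphi$ as above. Being injective, $\varphi$ permutes each finite normal subgroup of $G$ contained in $N$. These subgroups cover $\Delta\cap N$, so $\Delta\cap N\subseteq\varphi^k(N)$. Since $N$ is open and $\varphi^k(N)$ is closed, we obtain
\[
\ol\Delta\cap N\subseteq\varphi^k(N)\subseteq\U .
\]
Now let $c\in\B\cap N$. All powers of $c$ belong to the subgroup $\ol\Delta\cap N$ and hence to $\U$. Those of prime power order therefore lie in $\Delta$. They generate the finite group $\langle c\rangle$, so $c\in\Delta$, a contradiction.
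\end{proof}

\begin{lemma}\label{coprime}
Let $a\in\B$ have $p$-power order, and let $N$ be an open normal subgroup with $C_N(a)=1$. Then $C_{N/T}(a)=1$ for every open normal subgroup $T$ of $G$ contained in $N$. Moreover, $N\subseteq\U$.
\end{lemma}
\begin{proof}
Let $P$ be a Sylow $p$-subgroup of $G$ containing $a$. The $\gamma_k$-values of $P$ lie in $\U$, so they have finite order. Suppose that $1\ne x\in P\cap N$. Then $\varphi^k(x)$ is a $\gamma_k$-value of $P$ lying in $N$, and it is nontrivial because $\varphi$ is injective. By Theorem \ref{Z}, its finitely many conjugates under $\langle a\rangle$ generate a finite subgroup. This is a nontrivial $a$-invariant $p$-subgroup of $N$, so the $p$-element $a$ has a nontrivial fixed point in it, a contradiction. Hence $P\cap N=1$, and $N$ is a pro-$p'$ group.

Let $xT\subseteq N$ be an $a$-invariant coset. If $S\le T$ is open and normal in $G$, then the number of cosets of $S$ in $xT$ is prime to $p$, so $a$ fixes one of them. By compactness $a$ has a fixed point in $xT$, which forces $xT=T$. Thus $C_{N/T}(a)=1$.

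It follows that the map induced by $\varphi$ on each finite group $N/T$ is injective, and so surjective. Hence the compact set $\varphi(N)$ is dense in $N$. Therefore $\varphi(N)=N$ and $N=\varphi^k(N)\subseteq\U$.
\end{proof}

To finish, we obtain an automorphism of prime order by choosing an element of least order, as is done in \cite{AS26}.

\begin{proof}[Proof of Proposition \ref{away}]
By Lemmas \ref{exists} and \ref{coprime}, some open normal subgroup $N$ is contained in $\U$. Choose $b$ of least order in the nonempty set $N\setminus\Delta=N\cap\B$. Every power of $b$ of smaller order lies in $\Delta$, so these powers do not generate $\langle b\rangle$. Hence the order of $b$ is a power of a prime $q$, and $b^q\in\Delta$.

Let $M$ be an open normal subgroup which centralizes $b^q$ and satisfies $C_M(b)=1$. By Lemma \ref{coprime}, $b$ induces a fixed-point-free automorphism of order $q$ on $M/T$ for every open normal subgroup $T$ of $G$ properly contained in $M$. Theorem \ref{TH} shows that $M$ is nilpotent.

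Finally, take $c\in\B\cap M$ and an open normal subgroup $T\le M$ of $G$ with $C_T(c)=1$. As $G$ is infinite, $T\ne1$. Since $M$ is nilpotent, $1\ne T\cap Z(M)\le C_T(c)$. This contradiction proves the proposition.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{dichotomy}}

\begin{proof}[Proof of Theorem \ref{dichotomy}]
If $\U\subseteq\Delta$, then $C=C_G(\gamma_k(G))$ is open by Theorem \ref{FC}, and $\gamma_{k+1}(C)\le[\gamma_k(G),C]=1$. So assume that some $a\in\U$ has finite centralizer. We will show that $G$ is virtually abelian.

By Proposition \ref{away}, there is an open normal subgroup $N$ with $\U\cap N\subseteq\Delta$, and after shrinking it we have $C_N(a)=1$. If $k=1$, then $N\subseteq\Delta$, and Theorem \ref{FC} applied to $N$ says that $Z(N)$ is open.

Let $k\ge2$ and put $H=N\langle a\rangle$. Since $H/N$ is cyclic, $\U(H)\subseteq\U\cap N\subseteq\Delta$. By Theorem \ref{FC} applied to $H$, the normal subgroup $T=N\cap C_H(\gamma_k(H))$ of $H$ is open. Set $T_0=T$ and $T_{i+1}=[T_i,H]$. Then $T_i\le T\cap\gamma_{i+1}(H)$, so $[T_i,T_j]=1$ whenever $i\ge k$ or $j\ge k$. The three subgroups lemma gives
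\[
[T_i,T_j,H]\le[T_{i+1},T_j]\,[T_i,T_{j+1}].
\]
Applying this repeatedly, starting from $T'=[T_0,T_0]$, we find that
\[
[x,{}_{2k}a]\in\prod_{i+j=2k}[T_i,T_j]=1\qquad\text{for all }x\in T'.
\]
As $C_N(a)=1$, no nontrivial element $x\in N$ satisfies this equation. Hence $T'=1$, and $T$ is an open abelian subgroup of $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{dichotomy}, $G$ is virtually nilpotent. If $G$ is virtually abelian, then so is $\gamma_k(G)$. Otherwise $C_G(\gamma_k(G))$ is open, and its intersection with $\gamma_k(G)$ is an open abelian subgroup of $\gamma_k(G)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS22} C.~Acciarri, P.~Shumyatsky, \textit{Profinite groups with restricted centralizers of $\pi$-elements}, Math. Z. \textbf{301} (2022), 1039--1045.

\bibitem{AS26} C.~Acciarri, P.~Shumyatsky, \textit{Profinite groups with restricted centralizers of powers}, arXiv:2602.18839.

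\bibitem{Dade} E.~C.~Dade, \textit{Carter subgroups and Fitting heights of finite solvable groups}, Illinois J. Math. \textbf{13} (1969), 449--514.

\bibitem{DMS15} E.~Detomi, M.~Morigi, P.~Shumyatsky, \textit{On countable coverings of word values in profinite groups}, J. Pure Appl. Algebra \textbf{219} (2015), 1020--1030.

\bibitem{DMS20} E.~Detomi, M.~Morigi, P.~Shumyatsky, \textit{Profinite groups with restricted centralizers of commutators}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{150} (2020), 2301--2321.

\bibitem{DMS23} E.~Detomi, M.~Morigi, P.~Shumyatsky, \textit{Commutators, centralizers, and strong conciseness in profinite groups}, Math. Nachr. \textbf{296} (2023), 4948--4960; arXiv:2212.09665.

\bibitem{ES} S.~Eberhard, P.~Shumyatsky, \textit{Probabilistically nilpotent groups of class two}, arXiv:2108.02021.

\bibitem{Gor} D.~Gorenstein, \textit{Finite groups}, Chelsea, New York, 1980.

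\bibitem{hi} G.~Higman, \textit{Groups and rings having automorphisms without non-trivial fixed elements}, J. London Math. Soc. \textbf{32} (1957), 321--334.

\bibitem{KS} E.~Khukhro, P.~Shumyatsky, \textit{Nonsoluble and non-$p$-soluble length of finite groups}, Israel J. Math. \textbf{207} (2015), 507--525.

\bibitem{RZ} L.~Ribes, P.~Zalesskii, \textit{Profinite groups}, Springer-Verlag, Berlin, 2000.

\bibitem{shalev} A.~Shalev, \textit{Profinite groups with restricted centralizers}, Proc. Amer. Math. Soc. \textbf{122} (1994), 1279--1284.

\bibitem{S-Lie} P.~Shumyatsky, \textit{Applications of Lie ring methods to group theory}, in: Nonassociative algebra and its applications, Marcel Dekker, New York, 2000, 373--395; arXiv:1706.07963.

\bibitem{S-BFC} P.~Shumyatsky, \textit{Finite-by-nilpotent groups and a variation of the BFC-theorem}, Mediterr. J. Math. \textbf{19} (2022), Paper No. 202.

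\bibitem{tho} J.~Thompson, \textit{Finite groups with fixed-point-free automorphisms of prime order}, Proc. Nat. Acad. Sci. U.S.A. \textbf{45} (1959), 578--581.

\bibitem{WZ} J.~S.~Wilson, E.~Zelmanov, \textit{Identities for Lie algebras of pro-$p$ groups}, J. Pure Appl. Algebra \textbf{81} (1992), 103--109.

\bibitem{Ze} E.~Zelmanov, \textit{Lie algebras and torsion groups with identity}, J. Comb. Algebra \textbf{1} (2017), 289--340.

\end{thebibliography}

\end{document}
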